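\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\begin{document}
\title{A Darboux theorem for the exceptional Lie group $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the distributions whose Levi form is the spinor bracket of an irreducible Clifford module in dimension $n\equiv7\pmod 8$, without any integrability, metric or symmetry assumption. For $n\neq15$ they are all locally flat. For $n=15$ there are exactly two further local models. They live on the spinor bundle of $S^{15}$, and their symmetry algebras are the compact and split forms of $E_8$. This answers Figueroa-O'Farrill's question about a structure on $S^{15}$ with symmetry $E_8$. It also characterises the compact group $E_8$ as the automorphism group of the only closed simply connected $143$-manifold with such a distribution.
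\end{abstract}
\maketitle

\section{Introduction}

Most simple Lie groups are first met as the automorphisms of something simpler: a bilinear form, the octonions, a Jordan algebra. For $E_8$ one usually starts from the Lie algebra, for instance in the form $\fe_8=\fso_{16}\oplus\Delta$, with $\Delta$ a half-spinor module \cite{Adams}. Figueroa-O'Farrill \cite{FOF} recognised the two summands as the Killing vectors and Killing spinors of the round $S^{15}$, with the brackets used in supergravity. He asked for a structure on $S^{15}$ whose automorphism group is $E_8$.

The sphere alone is too small. A compact group acting on it preserves a metric, and the isometry group of a $15$-manifold has dimension at most $120$. Supergravity suggests a remedy: there the Killing superalgebra acts on superspace, the spinor bundle equipped with a distribution. We show that the same happens on the ordinary spinor bundle of $S^{15}$. Moreover the distribution is singled out, as a contact structure is, by an algebraic condition at each point.

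Let $n=2m+1\equiv7\pmod8$, let $V$ be euclidean $\RR^n$ and let $S\cong\RR^N$, $N=2^m$, be an irreducible Clifford module. Vectors act on $S$ by skew operators $J_v$ with $J_v^2=-(v,v)$. The bracket
\begin{equation}\label{eq:bracket}
([a,b],v)=\omega_v(a,b):=(J_va,b),\qquad a,b\in S,\ v\in V,
\end{equation}
makes $\fm=V\oplus S$ a two-step nilpotent Lie algebra, of Heisenberg type in the sense of Kaplan \cite{Kaplan}. We call a smooth distribution $D\subset TM$ of rank $N$ and corank $n$ \textbf{spinorial} if at each point its Levi form $\Lambda^2D\to TM/D$, $X\wedge Y\mapsto[X,Y]\bmod D$, is linearly equivalent to \eqref{eq:bracket}. The \textbf{flat} example is the left-invariant distribution defined by $S$ on the group $\exp\fm$.

\begin{theorem}\label{thm:main}
Let $D$ be a spinorial distribution of corank $n$ on a connected manifold.
\begin{enumerate}
\item If $n=15$, then $D$ is locally isomorphic to exactly one of three distributions: the flat one and the homogeneous ones on $E_8/\Spin_{15}$ and $E_{8(8)}/\Spin_{15}$. In the last two cases its local symmetry algebra is, respectively, the compact and the split real form of $\fe_8$.
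\item If $n\ne15$, then $D$ is locally flat.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:closed}
There are exactly two closed simply connected manifolds with a spinorial distribution: $S^{15}$, with the horizontal distribution of the octonionic Hopf fibration, and $E_8/\Spin_{15}$. The group of all diffeomorphisms of the latter preserving the distribution is the compact group $E_8$.
\end{corollary}

\begin{corollary}\label{cor:sphere}
A neighbourhood of the zero section in the spinor bundle of $S^{15}$ carries a spinorial distribution, given by \eqref{eq:explicit} below, whose symmetry algebra is the compact $\fe_8$. Along the zero section its symmetries restrict to precisely the sums of a Killing vector and a Killing spinor.
\end{corollary}

The case $n=7$ of Theorem~\ref{thm:main} is the known rigidity of octonionic contact structures \cite{Biquard,Yamaguchi,KS}; we prove the cases $n\geq15$. Distributions with a spinor bracket as Levi form were studied by Altomani and Santi \cite{AS}, who determined the Tanaka prolongations and hence the flat models. The two curved spaces are also known. They occur in the classifications of parallel even Clifford structures by Moroianu and Semmelmann \cite{MS} and of H-type foliations with parallel horizontal Clifford structure by Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV}. Those results assume a metric and a parallel Clifford structure, and the second also a foliation. Here all of these are produced by the distribution. Realisations of $E_8$ by distributions on flag manifolds \cite{Yamaguchi} give only noncompact forms.

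The closest analogue of Theorem~\ref{thm:main} is Howe's result \cite{Howe} that prescribing the Levi form of eleven-dimensional superspace implies the supergravity equations. Our framework is Tanaka's \cite{Tanaka,Cap}, and the computation in degree two parallels that of \cite{FS}. The main work is to show that the torsion of degree one vanishes. For $n\geq23$ we do this with the quadratic terms of the Bianchi identity, by a recursion in the spirit of the classification of graded filiform Lie algebras \cite{Fialowski}.

Section~\ref{sec:algebra} fixes the spinorial notation and Section~\ref{sec:connections} introduces the connections adapted to $D$. Section~\ref{sec:torsion} shows that the torsion vanishes and Section~\ref{sec:curvature} determines the possible curvatures. Section~\ref{sec:models} completes the proofs, and Section~\ref{sec:conc} lists some open questions.

\section{Spinorial algebra}\label{sec:algebra}

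Until Section~\ref{sec:global} we assume $n\geq15$, so that $m\geq7$ and $m\equiv3\pmod4$. We complexify without comment whenever weights are used.

\subsection{Weights}

Choose a Witt basis $e_1,\dots,e_m,f_1,\dots,f_m,e_0$ of $V$, in which $e_i$, $f_i$ and $e_0$ have weights $\epsilon_i$, $-\epsilon_i$ and $0$. Identify $S$ with the exterior algebra on $e_1,\dots,e_m$. Up to nonzero constants, $J_{e_i}$ is multiplication by $e_i$, $J_{f_i}$ is the contraction $\iota_i$, and $J_{e_0}$ is $(-1)^k$ on $\Lambda^k$. Again up to a constant,
\begin{equation}\label{eq:form}
(a,b)=\eta_k\int a\wedge b\quad\text{for }a\in\Lambda^k,\qquad\eta_k=(-1)^{k(k+1)/2},
\end{equation}
where $\int$ takes the coefficient of $\xi_0=e_1\wedge\dots\wedge e_m$.

Monomials are weight vectors. The $i$-th entry of the weight is $\frac12$ if the monomial contains $e_i$ and $-\frac12$ otherwise. The highest weight is $\sigma=(\frac12,\dots,\frac12)$. Two monomials \textbf{agree} at $i$ if both contain $e_i$ or both omit it. A weight of $V$ has at most one nonzero entry, so monomials which agree at two or more indices commute in $\fm$. Similarly, a root has at most two nonzero entries.

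For a nonzero null vector $e$ put $K_e=\ker J_e=\ker\omega_e$, of dimension $N/2$. On $K_e$ the bracket is $[a,b]=\lambda(a,b)e$, with $\lambda$ symplectic. It suffices to check this for $e=f_1$, where $K_e$ is spanned by the monomials omitting $e_1$.

\subsection{Automorphisms}

Give $S$ degree $-1$ and $V$ degree $-2$. The group of graded automorphisms of $\fm$ is
\[
G_0=\RR_{>0}\times\Spin(V),
\]
where $\RR_{>0}$ acts by dilations. Indeed, an automorphism $(A,\phi)\in\mathrm{GL}(S)\times\mathrm{GL}(V)$ satisfies $A^TJ_vA=J_{\phi^Tv}$. It preserves the complex null cone, which consists of the $v$ with $\omega_v$ degenerate. After a dilation $\phi$ is therefore orthogonal. For an orthonormal basis, $J_1J_2^{-1}J_3\cdots J_n=\pm1$, and so $A^TA=\det\phi$. Hence $\det\phi=1$ and $A$ is orthogonal. Modulo $\Spin(V)$ we may take $\phi=1$, and then $A=\pm1$.

Thus the Lie algebra $\fg_0$ of $G_0$ is identified with $\mathfrak{co}(V)$ by its action on $V$. Put $\fg=\fm\rtimes\fg_0$.

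\subsection{Cochains}

Let $C^{d,q}$ be the space of linear maps $\Lambda^q\fm\to\fg$ which raise degrees by $d$. The differential is
\begin{align*}
\partial u(x,y)&=[x,u(y)]-[y,u(x)]-u([x,y]),\\
\partial\kappa(x,y,z)&=\cyc\big([x,\kappa(y,z)]-\kappa([x,y],z)\big).
\end{align*}
It commutes with $G_0$. For $d>0$, the space $C^{d,1}$ vanishes unless $d\le2$, and $C^{d,2}$ vanishes unless $d\le4$. The letters $a,b,c$ will denote spinors and $v,w$ vectors.

\begin{lemma}\label{lem:high}
The map $\partial$ is injective on $C^{2,1}$, $C^{3,2}$ and $C^{4,2}$.
\end{lemma}

\begin{proof}
For $u\in C^{2,1}$ we have $\partial u(a,b)=-u([a,b])$. For $\kappa\in C^{4,2}$ we have $\partial\kappa(a,b,v)=-\kappa([a,b],v)$. Both cases follow since $[S,S]=V$.

Let $\kappa\in C^{3,2}$ be a cocycle and fix a real spinor $c$. Its centraliser in $S$ has dimension at least $N-n>N/2$, so it is not isotropic for any of the real symplectic forms $\omega_v$, $v\neq0$. Its brackets therefore span $V$. For $a,b$ in it, $\partial\kappa(a,b,c)=-\kappa([a,b],c)$. Thus $\kappa(V,S)=0$, and then $\partial\kappa(a,b,v)=0$ gives $\kappa(V,V)=0$.
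\end{proof}

\section{Adapted connections}\label{sec:connections}

Let $D$ be spinorial. Let $P\to M$ be the principal $G_0$-bundle of graded Lie algebra isomorphisms $\fm\to(T_xM/D_x)\oplus D_x$. An \textbf{adapted connection} is a complement to $D$ in $TM$ together with a principal connection on $P$. The solder form and the connection form combine into a Cartan connection $\varpi\in\Omega^1(P;\fg)$. With $X_x=\varpi^{-1}(x)$, its curvature is the equivariant function on $P$ given by
\[
\kappa(x,y)=[x,y]-\varpi([X_x,X_y]),\qquad x,y\in\fm.
\]
By the definition of $P$, $\kappa=\kappa_1+\dots+\kappa_4$ with $\kappa_d\in C^{d,2}$.

We use three standard facts \cite[\S\S1.5, 3.1]{CS}, \cite{Cap}.
\begin{itemize}
\item Any other adapted connection is $\varpi+u\circ\varpi$, with $u:P\to C^{1,1}\oplus C^{2,1}$ equivariant. If $u$ starts in degree $d$, then $\kappa_d$ changes by $\partial u_d$ and the lower components do not change.
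\item Writing $\kappa_\fm$ for the $\fm$-component of $\kappa$, the Bianchi identity is
\begin{equation}\label{eq:Bianchi}
\partial\kappa(x,y,z)+\cyc\Big((X_x\kappa)(y,z)+\kappa(\kappa_\fm(x,y),z)\Big)=0.
\end{equation}
In particular, the lowest nonzero component of $\kappa$ is a cocycle.
\item A Cartan geometry with zero curvature is locally isomorphic to its homogeneous model. Its local automorphisms come from the model group.
\end{itemize}

\section{The torsion}\label{sec:torsion}

In this section we show that $\kappa_1$ can always be removed.

\subsection{First reduction}

A cochain in $C^{1,2}$ has two components, $\kappa(a,b)=T(a,b)\in S$ and $\kappa(a,v)=\tau_av\in V$. It is a cocycle if and only if
\begin{equation}\label{eq:cocycle1}
\cyc[T(a,b),c]=\cyc\tau_c[a,b].
\end{equation}
Let $Z$ be the space of cocycles with $\tau=0$.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item Every cocycle in $C^{1,2}$ is cohomologous to an element of $Z$.
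\item $\partial$ is injective on $C^{1,1}$, and the coboundaries in $Z$ form one copy of $S$.
\item Every weight of $Z$ has all its entries equal to $\pm\frac12$. Hence $Z$ is a sum of copies of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau^0$ be the traceless symmetric part of $\tau$. It lies in $S\otimes\mathrm{Sym}^2_0V=S_{5/2}\oplus S_{3/2}$, where the irreducible summands have highest weights $\sigma+2\epsilon_1$ and $\sigma+\epsilon_1$.

Take $a,b,c\in K_e$ in \eqref{eq:cocycle1} and pair with $e$. The linear form $c\mapsto(\tau_ce,e)$ on $K_e$ then has zero wedge product with $\lambda$, so it vanishes. The highest weight vector of $S_{5/2}$ is $(\tau_cv,w)=(c,\xi_0)(v,e_1)(w,e_1)$, and it violates this condition for $e=f_1$, $c=1$. Hence $\tau^0\in S_{3/2}$ for every cocycle.

For $u\in C^{1,1}$ the coboundary is
\[
T(a,b)=u(a)b-u(b)a-u([a,b]),\qquad\tau_av=u(a)v+[a,u(v)].
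\]
Here $\tau^0$ depends only on $u|_V\in V\otimes S=S\oplus S_{3/2}$. It vanishes on the first summand, which consists of the maps $v\mapsto J_v\xi$. It does not vanish on the second, as $u(v)=(v,e_1)\xi_0$ shows. So we can remove $\tau^0$ using $u|_V$, and then the rest of $\tau$ using $u|_S:S\to\mathfrak{co}(V)$. This proves (1).

It also shows that $\partial u\in Z$ exactly when $u(v)=J_v\xi$ and $u(a)v=-[a,J_v\xi]$ for some $\xi\in S$. Take $\xi=\xi_0$. For a monomial $a$ of degree $k$, the weight of $u(a)$ has $k$ nonzero entries, so $u(a)=0$ if $k\geq3$. For $a=e_1\wedge e_2$, it is a nonzero multiple of $J_{e_1}J_{e_2}$. Hence $\partial u(e_1\wedge e_2,e_3\wedge e_4\wedge e_5)\neq0$, which proves (2). We record that
\begin{equation}\label{eq:cob}
\partial u(\Lambda^3,\Lambda^l)=0\qquad\text{for }3\le l\le m-5.
\end{equation}

Finally let $T\in Z$. Pairing \eqref{eq:cocycle1} with $e$, for $a,b\in K_e$ and arbitrary $c$, gives $T(K_e,K_e)\subset K_e$. Suppose that $T$ has weight $\mu$ and that $T(a,b)\neq0$ for monomials $a,b$. If they agree at $i$, then $T(a,b)$ agrees with them there, so $\mu_i=\pm\frac12$. If they do not, then $\mu_i$ is the $i$-th entry of the weight of $T(a,b)$. This proves (3).
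\end{proof}

\subsection{The linear equations}

Let $T\in Z$ have weight $\sigma$. By Lemma~\ref{lem:Z} it is a highest weight vector. In particular it is $\mathfrak{sl}_m$-invariant, so
\[
T(a,b)=t_{kl}\,a\wedge b\quad\text{for }a\in\Lambda^k,\ b\in\Lambda^l,\ k+l\le m,\qquad t_{lk}=-(-1)^{kl}t_{kl}.
\]
The positive root vector $J_{e_i}J_{e_0}$ acts on $\Lambda^k$ as a fixed multiple of $a\mapsto(-1)^ke_i\wedge a$. Invariance under it gives
\begin{equation}\label{eq:rec}
t_{kl}=(-1)^lt_{k+1,l}+t_{k,l+1}\qquad(k+l\le m-1).
\end{equation}

Now take monomials $a=e_i\wedge a'$, $b$ and $c=e_i\wedge c'$, of degrees $k,l,j$, with $e_i\wedge a'\wedge b\wedge c'=\pm\xi_0$. Thus $k+l+j=m+1$. Pair \eqref{eq:cocycle1} with $f_i$. Since $T(c,a)=0$, we obtain
\[
s_{kl}\int a\wedge b\wedge c'+s_{lj}\int b\wedge c\wedge a'=0,\qquad s_{kl}:=\eta_{k+l}t_{kl}.
\]
The second integral is $(-1)^{k+l-1}$ times the first, and $m+1$ is even. Hence
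\begin{equation}\label{eq:cyclic}
s_{kl}=(-1)^js_{lj}\qquad(k+l+j=m+1,\ k,j\geq1).
\end{equation}

Put $U_l=(-1)^lt_{1l}$ for $1\le l\le m-1$, and $h=(m-1)/2$, an odd number. For a sequence $U$ write $(\delta U)_l=U_l-U_{l+2}$. Iterating \eqref{eq:rec} gives, for $l\geq1$ and $i\geq0$,
\begin{equation}\label{eq:solve}
t_{2i+1,l}=(-1)^l(\delta^iU)_l,\qquad t_{2i+2,l}=(\delta^iU)_l+(\delta^iU)_{l+1}.
\end{equation}
The relations $t_{22}=0$ and $t_{21}=-t_{12}$ become
\begin{equation}\label{eq:start}
U_2=-U_3,\qquad U_1=2U_3.
\end{equation}
Equation \eqref{eq:cyclic} with $l=1$ says that $s_{1k}=s_{1j}$ whenever $k+j=m$. Since $m\equiv3\pmod4$, we have $\eta_{k+1}\eta_{j+1}=-1$, so
\begin{equation}\label{eq:sym}
U_{m-l}=U_l.
\end{equation}
Equation \eqref{eq:cyclic} with $l=0$ and $k=j=h+1$ gives $t_{0,h+1}=0$, and then \eqref{eq:rec} determines all the $t_{0l}$. Therefore $T$ is determined by $U_3,\dots,U_h$.

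\begin{lemma}\label{lem:periodic}
If $U_l=U_{l+2}$ for $3\le l\le h-1$, then $T$ is a coboundary. In particular, for $n=15$ every cocycle in $C^{1,2}$ is a coboundary.
\end{lemma}

\begin{proof}
By \eqref{eq:sym} we have $U_{h+1}=U_h$. The hypothesis therefore gives $U_3=U_4=\dots=U_h$, and so the $T$ satisfying it form a space of dimension at most one. By \eqref{eq:cob} and \eqref{eq:solve}, this space contains the nonzero coboundary found in Lemma~\ref{lem:Z}. For $n=15$ we have $h=3$ and the hypothesis is empty.
\end{proof}

\subsection{The quadratic equations}

\begin{proposition}\label{prop:torsion}
Every spinorial distribution with $n\geq15$ has an adapted connection with $\kappa_1=0$. Any two such connections differ only in degree two.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:Z}(2), and existence for $n=15$ from Lemma~\ref{lem:periodic}. Let $m\geq11$. Choose a $G_0$-invariant complement $Z'$ to the coboundaries in $Z$. By Lemma~\ref{lem:Z} we may arrange that $\kappa_1$ takes values in $Z'$. Let $T$ be its component of weight $\sigma$ at some point of $P$.

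It suffices to prove that $T$ is always a coboundary, and hence zero. For then no $\Spin(V)$-translate of a value of $\kappa_1$ has a component of weight $\sigma$. In a sum of copies of $S$ this forces $\kappa_1=0$.

The part of degree two of \eqref{eq:Bianchi}, evaluated on three spinors, is
\begin{equation}\label{eq:B2}
\cyc\Big(\kappa_1(\kappa_1(a,b),c)+(X_c\kappa_1)(a,b)-\kappa_2(a,b)c-\kappa_2([a,b],c)\Big)=0.
\end{equation}
Take disjoint monomials $a,b,c$ of positive degrees, any two of which have total degree at most $m-2$. We extract the coefficient of $a\wedge b\wedge c$, term by term.
\begin{itemize}
\item The first term contributes its component of weight $2\sigma$, namely $T(T(a,b),c)$.
\item The second would need a component of $X_c\kappa_1\in Z$ whose weight has an entry $\frac32$. There is none.
\item The third needs a root whose support is the set of indices in $a$ and $b$. So it contributes only when $a$ and $b$ both have degree one, and then by an amount independent of $c$.
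\item The fourth vanishes, because the monomials commute.
\end{itemize}

Put $w_l=U_l-U_3$. For degrees $(1,1,l)$ with $2\le l\le m-3$, the coefficient of $a\wedge b\wedge c$ in $\cyc T(T(a,b),c)$ is
\[
t_{11}t_{2l}-2t_{1l}t_{1,l+1}=2(w_lw_{l+1}-U_3^2),
\]
by \eqref{eq:solve} and \eqref{eq:start}. This must be independent of $l$. As $w_3=0$, we get
\begin{equation}\label{eq:Q1}
w_lw_{l+1}=0\qquad(2\le l\le m-3).
\end{equation}
For degrees $(1,k,l)$ with $k,l\geq2$ and $k+l\le m-2$, the coefficient must vanish. This reads
\begin{equation}\label{eq:Q2}
U_{k+l}\,t_{kl}=(-1)^lU_k\,t_{k+1,l}+U_l\,t_{k,l+1}.
\end{equation}

For $l\geq3$ define $z_l=U_l-U_3$ if $l$ is odd and $z_l=U_l-U_4$ if $l$ is even. By Lemma~\ref{lem:periodic} it is enough to show that $z_l=0$ for $l\le h+1$. Suppose not, and let $r$ be the first index with $z_r\neq0$. Then $5\le r\le h+1$, so $r\le m-4$. We obtain one linear and one quadratic relation between $z_r$, $z_{r+1}$ and $z_{r+2}$.

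By \eqref{eq:solve}, the relation $t_{k3}=-(-1)^kt_{3k}$ says, for $i\geq1$,
\begin{align*}
(\delta^iz)_3&=(\delta z)_{2i+1}&&(k=2i+1),\\
(\delta^iz)_3+(\delta^iz)_4&=-(\delta z)_{2i+2}&&(k=2i+2).
\end{align*}
If $r=2i+3$, the case $k=r-2$ gives $(-1)^iz_r=-z_r$, so $i$ is odd. The case $k=r$ then gives $z_{r+2}-(i+1)z_r=z_r-z_{r+2}$. If $r=2i+4$, the case $k=r-2$ shows in the same way that $i$ is even. The case $k=r$ then gives $(i+1)z_r-z_{r+1}-z_{r+2}=z_{r+2}-z_r$. In summary,
\begin{equation}\label{eq:lin}
2z_{r+2}=\tfrac{r+1}2\,z_r\quad(r\text{ odd}),\qquad2z_{r+2}=\tfrac r2\,z_r-z_{r+1}\quad(r\text{ even}).
\end{equation}

If $r$ is odd, then $w_r=z_r\neq0$, so \eqref{eq:Q1} gives $w_4=w_{r-1}=0$ and $w_{r+1}=0$. For either parity of $r$ it follows that $U_{r-2}=U_4$ and $U_{r+2}-U_4=z_{r+2}$. Take $(k,l)=(4,r-2)$ in \eqref{eq:Q2}. By \eqref{eq:rec} its right-hand side is $U_4t_{4,r-2}$, and by \eqref{eq:solve} we have $t_{4,r-2}=-(z_r+z_{r+1})$. Hence
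\begin{equation}\label{eq:quad}
z_{r+2}(z_r+z_{r+1})=0.
\end{equation}

If $z_{r+1}=0$, then \eqref{eq:quad} gives $z_{r+2}=0$, contradicting \eqref{eq:lin}. This covers the case of odd $r$. So $r$ is even and $w_{r+1}=z_{r+1}\neq0$. Then \eqref{eq:Q1} gives $w_r=w_{r+2}=0$, whence $z_{r+2}=-w_4=z_r\neq0$. Now \eqref{eq:quad} gives $z_{r+1}=-z_r$, and \eqref{eq:lin} gives $r=2$. This is again a contradiction.
\end{proof}

\section{The curvature}\label{sec:curvature}

Once $\kappa_1=0$, the component $\kappa_2$ is a cocycle. It is here that dimension $15$ becomes special.

\begin{proposition}\label{prop:curv}
If $n\geq23$, every cocycle in $C^{2,2}$ is a coboundary. If $n=15$, every cocycle is cohomologous to a $\Spin(V)$-invariant one, and the invariant cocycles form a space of dimension at most one.
\end{proposition}

\subsection{Highest weight cocycles}

A cochain in $C^{2,2}$ has components $\alpha:\Lambda^2V\to V$, $\kappa(v,a)=\beta_va\in S$ and $\gamma:\Lambda^2S\to\fg_0$. As in the construction of the Levi-Civita connection, $\alpha$ is removed by the coboundary of a map $V\to\fso(V)$. An invariant cochain has $\alpha=0$ automatically. With $\alpha=0$, the cocycle conditions are
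\begin{gather}
(\gamma(a,b)v,w)=-(B_{wv}a,b),\qquad B_{wv}:=J_w\beta_v+\beta_v^TJ_w,\label{eq:J1}\\
\cyc\big(\gamma(a,b)c+\beta_{[a,b]}c\big)=0.\label{eq:J2}
\end{gather}
Thus $\beta$ determines $\gamma$. Moreover $B_{ee}=0$ for every null vector $e$, since $\gamma(a,b)\in\mathfrak{co}(V)$.

By complete reducibility we may assume that $\beta\in V\otimes\End S$ is a highest weight vector. Put $\varphi=J_{e_1}\cdots J_{e_p}$, so that $\varphi^T=\eta_p\varphi$. From $\End S=\bigoplus_{p=0}^m\Lambda^pV$ and the decomposition of $V\otimes\Lambda^pV$, the highest weight vectors are of two kinds.

The first kind are the multiples of $\beta_v=(v,e_1)\varphi$, with $1\le p\le m$. These are not cocycles, because $B_{f_1f_1}$ is a nonzero multiple of $J_{f_1}\varphi+\eta_p\varphi J_{f_1}\ne0$.

The second kind have weight $\epsilon_1+\dots+\epsilon_p$, with $0\le p\le m$. They are
\[
\beta_v=xJ_v\varphi+y\varphi J_v,
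\]
where we take $y=0$ if $p=0$. For these,
\begin{equation}\label{eq:B}
B_{wv}=x(J_wJ_v\varphi-\eta_p\varphi J_vJ_w)+y(J_w\varphi J_v-\eta_pJ_v\varphi J_w).
\end{equation}
For $p=1,2$ we have $\eta_p=-1$, and $B_{f_1f_1}=0$ gives $y=0$.

If $p=1$, at most one dimension remains. It is filled by the nonzero coboundary of the map $u:V\to\mathfrak{co}(V)$ given by
\[
u(v)w=(v,e_1)w+(w,e_1)v-(v,w)e_1,
\]
which has $\alpha=0$. If $p=0$, the cocycle is invariant and depends only on $x$. It remains to show that $\beta=0$ when $p\geq2$, and when $p=0$ and $m\geq8$.

\subsection{Isolating triples}

Consider monomials $a,b,c$ such that each index $i\le p$ occurs in at most one of them, and each index $i>p$ in exactly one or two. Let $p_a$ be the number of $i\le p$ occurring in $a$. Let $q_{ab}$ be the number of $i>p$ at which $a$ and $b$ agree. Define $p_b,p_c,q_{ac},q_{bc}$ likewise. Any nonnegative values with $p_a+p_b+p_c\le p$ and $q_{ab}+q_{ac}+q_{bc}=m-p$ can occur.

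The weights of $\gamma(a,b)$ and of $[a,b]$ have, respectively,
\[
g_{ab}=p_a+p_b+q_{ab}\qquad\text{and}\qquad\ell_{ab}=p-p_a-p_b+q_{ab}
\]
nonzero entries. Call the triple \textbf{isolating} if $g_{ab}=2$, $g_{ac},g_{bc}\geq3$ and $\ell_{ab},\ell_{ac},\ell_{bc}\geq2$. Then \eqref{eq:J2} reduces to $\gamma(a,b)c=0$. Now $\gamma(a,b)$ is a multiple of a root vector, and that root vector does not annihilate $c$. Hence $\gamma(a,b)=0$.

All the triples in the following table are isolating. By \eqref{eq:J1} and \eqref{eq:B}, $\gamma(a,b)$ is a nonzero root vector times the quantity in the last column.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|}
\hline
&(p_a,p_b,p_c)&(q_{ab},q_{ac},q_{bc})&\text{coefficient}\\
\hline
p=0,\ m\geq8&(0,0,0)&(2,3,m-5)&x\\
p=2,3&(0,1,p-1)&(1,4-p,m-5)&x+(-1)^py\\
p=4&(0,2,2)&(0,1,m-5)&x\\
p=4&(1,1,2)&(0,1,m-5)&y\\
p\geq5&(0,2,3)&(0,0,m-p)&x\\
p\geq5&(1,1,p-3)&(0,m-p,0)&y\\
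\hline
\end{array}
\]
This disposes of every case except $p=3$ with $x=y$.

In that case $\beta_v$ is the spin action of a fixed multiple of $\iota_v(e_1\wedge e_2\wedge e_3)\in\fso(V)$. In particular $\beta_vw=-\beta_wv$ for the action on $V$. Then \eqref{eq:J1} gives
\[
\gamma(a,b)v=-\beta_v[a,b]=\beta_{[a,b]}v,
\]
and \eqref{eq:J2} becomes $2\cyc\beta_{[a,b]}c=0$. Take $a=e_1\wedge e_2$, $b=e_4\wedge\dots\wedge e_m$ and $c=1$. Then $[a,c]=[b,c]=0$, while $[a,b]$ is a nonzero multiple of $f_3$. So $\beta_{f_3}1=0$, which gives $x=0$. This proves Proposition~\ref{prop:curv}.\qed

\section{The models}\label{sec:models}

\subsection{Corank $n\geq23$}

By Propositions~\ref{prop:torsion} and \ref{prop:curv} there is an adapted connection with $\kappa_1=\kappa_2=0$. The Bianchi identity and Lemma~\ref{lem:high} then give $\kappa_3=0$ and $\kappa_4=0$ in turn. So $D$ is locally flat. Together with the known case $n=7$, this proves Theorem~\ref{thm:main}(2).

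\subsection{Corank $15$}

Let $\fe^+=\fso_{16}\oplus\Delta$ be the compact form of $\fe_8$ \cite{Adams,FOF}. Let $\fe^-$ be the split form, obtained by reversing the sign of the bracket $\Lambda^2\Delta\to\fso_{16}$. Write $\fso_{16}=\fso(V)\oplus V$ and $\Delta=S$.

The subspace $V$ acts on $S$ by a multiple of Clifford multiplication, and the bracket on $\Delta$ is the transpose of the action of $\fso_{16}$. After rescaling, and reversing the sign of $V$ in $\fe^-$, both Lie algebras are defined on the subspace $\fm\oplus\fso(V)$ of $\fg$, with brackets
\[
[x,y]_{\fe^\pm}=[x,y]_\fg\mp\kappa^0(x,y)-\kappa^1(x,y).
\]
Here $\kappa^0\in C^{2,2}$ and $\kappa^1\in C^{4,2}$ are $\Spin(V)$-invariant, and $\kappa^0\neq0$. So $S$ defines spinorial distributions on $E_8/\Spin_{15}$ and on $E_{8(8)}/\Spin_{15}$, where $E_{8(8)}$ denotes the simply connected split group. Their Maurer--Cartan forms are adapted connections with curvature $\pm\kappa^0+\kappa^1$.

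The space $C^{2,1}=V\otimes\fg_0$ has no $\Spin(V)$-invariants, so $\kappa^0$ is not a coboundary. By Proposition~\ref{prop:curv}, the line $\RR\kappa^0$ is a $G_0$-invariant complement to the coboundaries in the cocycles of degree two. It follows, using Proposition~\ref{prop:torsion} and Lemma~\ref{lem:high}, that any spinorial $D$ has a \emph{unique} adapted connection with
\[
\kappa_1=0,\qquad\kappa_2=f\kappa^0.
\]
The function $f$ on $P$ is $\Spin(V)$-invariant, and dilations rescale it by a nontrivial positive character.

We claim that $f$ is parallel. The cocycle $\kappa^0$ is the case $p=0$ of \eqref{eq:B}. So its component $\gamma^0$ takes values in $\fso(V)$, and $\gamma^0(a,b)\neq0$ for monomials which agree at exactly two indices. On three mutually commuting spinors, the part of degree three of \eqref{eq:Bianchi} is
\[
\cyc(X_cf)\,\gamma^0(a,b)=0.
\]
Given a monomial $c$, choose monomials $a,b\neq c$ which agree with $c$ at the indices $1$ and $2$, and with each other nowhere else. The three commute, and the three terms have distinct weights. Hence $X_cf=0$. Next, $[X_a,X_b]$ differs from $X_{[a,b]}$ by a vertical vector in $\fso(V)$, which annihilates $f$. So $X_vf=0$ as well, proving the claim.

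Since $M$ is connected, $f$ is identically zero or has a constant sign. If $f=0$, then $D$ is flat by Lemma~\ref{lem:high}, as before. By uniqueness of the connection its symmetry algebra is $\fg$, of dimension $249$.

Otherwise $P'=\{f=\pm1\}$ is a $\Spin(V)$-subbundle of $P$ to which all the fields $X_x$, $x\in\fm$, are tangent. The restriction of $\varpi$ to $P'$ is then a Cartan connection with values in $\fe^\pm$. As such, its curvature is $\kappa\mp\kappa^0-\kappa^1$, which starts in degree at least three. The bracket of $\fe^\pm$ differs from that of $\fg$ only by terms of positive degree. So, by the Bianchi identity for this Cartan connection, the lowest component of its curvature is again a $\partial$-cocycle. It vanishes by Lemma~\ref{lem:high}.

Thus $D$ is locally isomorphic to the corresponding homogeneous distribution. Every local symmetry of $D$ lifts to $P$ and preserves the unique connection, and hence $P'$. Therefore the local symmetry algebra is exactly $\fe^\pm$. The three algebras $\fg$, $\fe^+$ and $\fe^-$ are pairwise nonisomorphic. This proves Theorem~\ref{thm:main}(1).\qed

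\subsection{Closed manifolds}\label{sec:global}

Let $M$ be closed and simply connected, with a spinorial distribution. The local isomorphisms with the model continue to a local diffeomorphism from $M$ to the model space, which must be a covering. This excludes the noncompact models $\exp\fm$, for $n\geq15$, and $E_{8(8)}/\Spin_{15}$. The space $E_8/\Spin_{15}$ is simply connected, so for $n\geq15$ it is the only possibility. Over it, $P'$ is the group $E_8$ with its Maurer--Cartan form. Every automorphism is therefore a left translation, and $E_8$ acts effectively because its centre is trivial.

For $n=7$, the distribution defines a flat Cartan geometry modelled on the flag manifold $S^{15}$ of $F_{4(-20)}$ \cite{Biquard,Yamaguchi,KS}. The same argument identifies $M$ with this model. The horizontal distribution of $S^{15}\to S^8$ is spinorial \cite{BGRV}, so it is isomorphic to the model distribution. This proves Corollary~\ref{cor:closed}.\qed

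\subsection{The spinor bundle of $S^{15}$}

The cone construction \cite{Baer} trivialises the spinor bundle of $S^{15}\subset\RR^{16}$ as $S^{15}\times\Delta$, with the Killing spinors of constant $\frac12$ as the constant sections. Write $x=kx_0$ with $k\in\Spin_{16}$, and map $(x,\theta)$ to the coset $\exp(\theta)\,k\,\Spin_{15}$. For $\fe^+$ this map is a local diffeomorphism near the zero section. For $\fe^-$ it is a global diffeomorphism, by the Cartan decomposition.

The $\fso_{16}$-component of $\exp(-\theta)\,d\exp(\theta)$ is $-\sum_{j\ge0}\ad_\theta^{2j+1}d\theta/(2j+2)!$. Setting the $V$-component of the Maurer--Cartan form to zero, we find that the pulled-back distribution is
\begin{equation}\label{eq:explicit}
dx=\Big(\sum_{j\geq0}\frac{\ad_\theta^{2j+1}(d\theta)}{(2j+2)!}\Big)\,x.
\end{equation}
Here $\ad$ is computed in $\fe^\pm$, so only the brackets of Killing vectors and Killing spinors enter.

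By Theorem~\ref{thm:main}, the symmetries of \eqref{eq:explicit} on a connected tubular neighbourhood of the zero section are exactly the elements of $\fe^\pm$. Along $\theta=0$, the element $A+\varepsilon\in\fso_{16}\oplus\Delta$ restricts to the field $(Ax,\varepsilon)$. This is the sum of a Killing vector and a Killing spinor, which proves Corollary~\ref{cor:sphere}. For the split form the same statement holds on the whole spinor bundle.\qed

\section{Conclusion}\label{sec:conc}

The Killing superalgebra of $S^{15}$ is the symmetry algebra of a distribution on its spinor bundle. Apart from its split counterpart, this is the only curved distribution with a spinor bracket as Levi form in any corank $n\equiv7\pmod8$. The sphere itself can be recovered from the distribution: the canonical complement to $D$ is tangent to a foliation whose leaves are covered by round $15$-spheres.

Several questions remain open.
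\begin{itemize}
\item \emph{Other Clifford modules.} We have not treated reducible modules or other residues of $n$ modulo $8$. The spaces associated in \cite{MS,BGRV} with $E_6$ and $E_7$ have coranks $9$ and $11$, and there $\fg_0$ acquires an R-symmetry summand.
\item \emph{Other signatures.} The weight computations of Sections~\ref{sec:torsion} and \ref{sec:curvature} take place over $\CC$. We expect them to give a similar description of $E_{8(-24)}$ in terms of pseudo-spheres.
\item \emph{The Jacobi identity.} We used the existence of $\fe_8$ to produce the cocycle $\kappa^0$. A direct geometric reason for this cocycle would turn the characterisation given here into an independent construction.
\end{itemize}

\end{document}
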